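# A short proof of the inhomogeneous Khintchine–Groshev theorem with primitivity constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Allen and Ramírez proved a Khintchine–Groshev theorem for inhomogeneous approximation by integer vectors that are primitive in prescribed blocks of coordinates. We give a short proof from first principles, valid in all dimensions. It consists of a union bound in a box, an elementary overlap estimate and the Cauchy–Schwarz inequality. As a by-product, we determine exactly which partitions allow the monotonicity assumption to be dropped.

## 1. Introduction

Let $m,n\ge1$. Throughout, $x$ is a real $n\times m$ matrix, $p\in\mathbb Z^m$ and $q\in\mathbb Z^n\setminus\{0\}$ are row vectors, $|\cdot|$ is the maximum norm, and $\lambda$ is Lebesgue measure.

Fix a family $\pi$ of disjoint sets of coordinates of $(p,q)$, called *blocks*, each of size at least 2. The blocks need not cover all the coordinates. Call $(p,q)$ *$\pi$-primitive* if the coordinates in each block have greatest common divisor 1.

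Given $\psi:\mathbb N\to[0,\infty)$ and centres $y_1,y_2,\ldots\in\mathbb R^m$, a *solution* for $x$ is a $\pi$-primitive pair $(p,q)$ with
$$|qx-p-y_h|<\psi(h),\qquad h=|q|.\tag{1}$$
We call $h$ the *height*. The centres are arbitrary, subject to one standing condition, which any fixed centre $y_h=y$ satisfies:

**(G)** If some block consists only of coordinates of $p$, then $|y_h|\le e^{O(h)}$.

**Theorem 1.** *If $\sum_h h^{n-1}\psi(h)^m$ converges, then almost every $x$ has finitely many solutions. If it diverges, then almost every $x$ has infinitely many solutions in each of the following cases:*

- **(a)** *$nm>2$, and some block of size at least 3 contains a coordinate of $q$;*
- **(b)** *$nm\ge2$, and $\psi$ is non-increasing;*
- **(c)** *$m=n=1$, $\psi$ is non-increasing, and the centre is fixed.*

### Relation to the theorems of Allen and Ramírez

Theorem 1 contains the three main theorems of [AR].

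- Their Theorem 1 (fixed centre, non-increasing $\psi$, all $m,n$) follows from (b) and (c).
- Their Theorem 2 (no monotonicity) follows from (a).
- Their Theorem 3 takes $n\ge3$, requires $\gcd(p_i,q)=1$ for all $i$, and assumes that $\sum_q\big(\psi(|q|)\varphi(\gcd q)/\gcd q\big)^m$ diverges. This series is comparable to ours, because the proportion of coprime pairs $(q_2,q_3)\in[1,h]^2$ is at least $1-\sum_{d\ge2}d^{-2}>1/3$. Now apply (a) with the single block $\{q_1,\dots,q_n\}$.

The moving-centre versions [AR, Theorems 7–9] follow in the same way. Theorems 7 and 8 are stated there without (G), but they are false without some such condition (see §4.1).

### Previous work

Dani, Laurent and Nogueira [DLN] introduced these constraints. They proved the dichotomy for almost every centre, assuming that all blocks have size at least $m+1$ and that $h^{n-1}\psi(h)^m$ is non-increasing.

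The only earlier proof for every centre that I know is that of [AR]. It uses nine lemmas on totient sums, counting and equidistribution, two quoted measure-theoretic lemmas, and the independence inheritance theorem of [AR0]. For $nm\le2$ it appeals to theorems of Szüsz [Sz], Schmidt [Sc] and Sprindžuk [Sp]. The later bootstrap method of Ramírez [R] shortens many proofs for linear forms, but it requires the admissible $p$ to depend only on $\gcd q$.

Without primitivity constraints, monotonicity is unnecessary for a fixed centre whenever $nm>1$. See [AR0] for $nm>2$, Kim [K] for $(m,n)=(1,2)$, and Allen, Hauke-Treuer and Ramírez [AHR] for $(m,n)=(2,1)$.

### What is new

The main contribution is the proof of Theorem 1 in §§2–3. It uses no earlier Khintchine-type theorem, no zero–one law, no Möbius inversion and no totient estimate. There are three simplifications.

1. We keep only those $q$ that lie in a thin cone about a coordinate axis. Locally in $x$, it then suffices to count pairs $(p,q)$ in a box, where the blocks are independent. The inequality $\sum_{d\ge2}d^{-2}<2/3$ then does the work of Lemmas 1–9 of [AR].
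2. We sort parallel pairs of vectors by their ratio. This reduces the second moment to one divisor sum, and replaces independence inheritance.
3. In the monotone case we keep only heights with few divisors. The same argument then covers all partitions, and also $nm=2$. One more short lemma covers $m=n=1$.

The method also answers the monotonicity question [AR, Question 3] completely. This is proved in §4.2 and is not needed for Theorem 1.

**Theorem 2.** *For a fixed centre, the condition $nm>2$ can be omitted from (a). Conversely, if every coordinate of $q$ lies in a block of size 2, then there is a $\psi$ with $\sum h^{n-1}\psi(h)^m=\infty$ for which almost every $x$ has finitely many solutions.*

The first assertion adds primitivity to the results of [K] and [AHR]. I have not found it in the literature.

Several ingredients are classical. Lemma 3 is a form of the standard overlap estimate [Sp, H], and the second moment method goes back to Chung and Erdős [CE]. Step 1 is an instance of the familiar "$W$-trick". Discarding numerators by means of a rational approximation to $y$ is an idea of Schmidt [Sc], developed in [CT, K, AHR]. Lemma 4 is a variant that deletes a single residue class for each divisor of the height.

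## 2. Convergence, and cases (a) and (b)

It suffices to consider $x$ in a closed unit cube $I$ with integer vertices. Let $A(q)$ be the set of $x\in I$ satisfying (1) for some $p\in\mathbb Z^m$, with no primitivity condition.

**Lemma 3.** *Suppose $\psi\le1/2$. Then $\lambda(A(q))=(2\psi(|q|))^m$. If $q$ and $r$ are not parallel, then $A(q)$ and $A(r)$ are independent. If $q=aw$ and $r=bw$, with $w\in\mathbb Z^n$ and coprime $a,b\ge1$, then*
$$\lambda(A(q)\cap A(r))\le 2^m\lambda(A(q))\big(\lambda(A(r))+a^{-m}\big).\tag{2}$$

*Proof.* Identify $I$ with a torus, up to a null set. Modulo 1, the map $x\mapsto qx$ is a surjective homomorphism of tori, and so is $x\mapsto(qx,rx)$ if $q,r$ are not parallel. Such maps preserve Haar measure, which gives the first two claims.

For the last claim, $z=wx$ is uniform on $(\mathbb R/\mathbb Z)^m$. Translate $z$ by the $a^m$ elements of $(a^{-1}\mathbb Z/\mathbb Z)^m$. This fixes $az$ and moves $bz$ through a whole coset of that subgroup. A cube of side $2\psi(|r|)$ contains a proportion at most $(2\psi(|r|)+1/a)^m$ of the coset. Averaging over the translations bounds the left side of (2) by $\lambda(A(q))(2\psi(|r|)+1/a)^m$, and (2) follows. ∎

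If the series converges, then $\psi(h)\le1/2$ for large $h$. There are $O(h^{n-1})$ vectors $q$ of height $h$, so the Borel–Cantelli lemma proves the convergence statement.

From now on the series diverges. Fix $h_0$, and let $Z$ be the set of $x\in I$ with no solution of height at least $h_0$. This set is closed, because the inequality (1) is strict. We must show that $\lambda(Z)=0$.

### Step 1. Reductions

Replace $\psi$ by $\min(\psi,1/2)$, which preserves divergence and monotonicity. In case (a), relabel so that $q_1$ lies in a block of size at least 3.

Call $h$ *good* if
$$\rho(h):=\sum_{d\mid h,\ d>1}d^{-1/2}\le\frac14 .$$
Good integers have positive lower density. To see this, put $W=100!$ and consider $h=1+jW$ for $1\le j\le J$. A divisor $d>1$ of such an $h$ exceeds 100, and it divides at most $J/d+1$ of them. So the mean of $\rho$ over these $h$ is at most
$$\sum_{d>100}d^{-3/2}+\frac1J\sum_{d\le1+JW}d^{-1/2}\le\frac15+o(1).$$
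By Markov's inequality, a proportion at least $1/5-o(1)$ of them are good.

Hence the $j$th good integer lies in $[j,Kj]$ for some fixed integer $K$. If $\psi$ is non-increasing, then
$$\sum_{h\text{ good}}h^{n-1}\psi(h)^m\ge\sum_j j^{n-1}\psi(Kj)^m=\infty .$$
In case (b) we therefore set $\psi(h)=0$ unless $h$ is good. Monotonicity is not used again.

### Step 2. The counting function

Cut $I$ into closed subcubes of side $1/N$. Choose $R\ge1$ bounding the entries of every $x\in I$, and put
$$L=L_h=\Big\lfloor\frac{h}{4nRN}\Big\rfloor,\qquad Q_h=\{h\}\times\{1,\dots,L\}^{n-1},\qquad \mu_h=L^{n-1}(2\psi(h))^m .$$
Then $\mu_h=\sum_{q\in Q_h}\lambda(A(q))$ and $\sum_h\mu_h=\infty$.

Let $F_h(x)$ be the number of solutions $(p,q)$ for $x$ with $q\in Q_h$. Since $\psi\le1/2$, each $q$ admits at most one $p$. So $F_h=\sum_{q\in Q_h}1_{E(q)}$, where $E(q)\subseteq A(q)$ is the set of $x$ for which $q$ occurs in a solution.

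### Step 3. The first moment

We claim that for every subcube $C$ and all large $h$,
$$\int_CF_h\ge\kappa\,\mu_h\,\lambda(C),\qquad \kappa=3^{-m-n}4^{-m}.\tag{3}$$
We may assume $\psi(h)>0$. In this step $N$ is fixed and $h\to\infty$.

Let $x_1,\dots,x_n$ be the rows of $x$, and let $c$ be the first row of the centre of $C$. Consider the box of integer points
$$\Omega=\{p:|p+y_h-hc|\le h/(4N)\}\times Q_h .$$
Each $p_i$ takes at least $h/(4N)\ge L$ consecutive values, so $\#\Omega\ge(h/4N)^mL^{n-1}$.

Fix $(p,q)\in\Omega$ and the last $n-1$ rows of a point of $C$. Then (1) says that $x_1$ lies in a certain cube of side $2\psi(h)/h$. Every such $x_1$ gives a point of $C$, because
$$h|x_1-c|\le\frac h{4N}+(n-1)RL+\frac12\le\frac h{2N}.$$
Thus each point of $\Omega$ satisfies (1) on a subset of $C$ of measure $(2N\psi(h)/h)^m\lambda(C)$. To prove (3), it remains to show that a uniformly random point of $\Omega$ is $\pi$-primitive with probability at least $3^{-m-n}$.

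Call the coordinates other than $q_1=h$ *free*. They are independent, and each lies in a given class modulo $d$ with probability at most $1/d+1/L$. The blocks are disjoint, hence independent. So it suffices to show that each block fails to be coprime with probability at most $2/3$.

*A block with at least two free coordinates $s,t$.* The probability that some $d\in[2,h]$ divides both is at most
$$\sum_{d=2}^h\Big(\frac1d+\frac1L\Big)^2=\zeta(2)-1+o(1)<0.65 .$$
If the block contains a coordinate of $q$, its gcd is at most $h$, and we are done.

Otherwise (G) gives $|s|\le e^{O(h)}$. The event $s=0$ has probability $o(1)$. A nonzero $s$ has $O(h/\log h)$ prime factors exceeding $h$, and each divides $t$ with probability $O(1/h)$. So the failure probability increases by only $o(1)$.

*A block $\{q_1,s\}$.* This does not occur in case (a), so $h$ is good. Since $h$ has at most $2\sqrt h$ divisors, the failure probability is at most
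$$\sum_{d\mid h,\ d>1}\Big(\frac1d+\frac1L\Big)\le\frac14+o(1).\tag{4}$$

This proves (3).

### Step 4. The second moment

Choose $h_1\ge h_0$ so that (3) holds for all subcubes and all $h\ge h_1$. Put $F=\sum F_h$ and $M=\sum\mu_h$, both summed over $h_1\le h\le H$. We claim that
$$\int_IF^2\le D\,(M^2+M),\tag{5}$$
where $D$ depends only on $m$.

The integral is at most twice the sum of $\lambda(E(q)\cap E(r))$ over pairs with $|r|\le|q|$. If such a pair is parallel, then $r=(b/a)q$ with coprime $1\le b\le a$, and $a$ divides $q$. At most $(L/a)^{n-1}$ vectors in $Q_h$ are divisible by $a$, and there are none unless $a\mid h$.

Let $B(h,a)$ be the number of $b$ that occur in this way with $q\in Q_h$ and $E(q)\cap E(r)\ne\emptyset$. Lemma 3 gives
$$\int_IF^2\le2^{m+1}\Big(M^2+\sum_{h=h_1}^H\mu_h\sum_{a\mid h}\frac{B(h,a)}{a^{m+n-1}}\Big).\tag{6}$$

Trivially $B(h,a)\le a$, so the inner sum is at most $\sum_{a\mid h}a^{2-m-n}$. In case (a) we have $m+n\ge4$, so this is at most $\zeta(2)$. In case (b) we have $m+n\ge3$ and only good $h$ contribute, so it is at most $5/4$. This proves (5).

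### Step 5. Conclusion

Let $U_N$ be the union of the subcubes that meet $Z$. Since $F$ vanishes on $Z$, the bounds (3) and (5) and the Cauchy–Schwarz inequality give
$$\kappa M\lambda(Z)\le\int_{U_N}F=\int_{U_N\setminus Z}F\le\sqrt{\lambda(U_N\setminus Z)\,D\,(M^2+M)} .$$
Let $H\to\infty$, so that $M\to\infty$. We obtain
$$\kappa^2\lambda(Z)^2\le D\,\lambda(U_N\setminus Z).$$
The constants do not depend on $N$. The set $U_N$ lies within distance $1/N$ of the compact set $Z$, so the right side tends to 0 as $N\to\infty$. Hence $\lambda(Z)=0$, which proves (a) and (b). ∎

## 3. Case (c)

When $m=n=1$, the trivial bound on $B(h,a)$ is too weak. We improve it by discarding a few numerators.

**Lemma 4.** *Let $y\in\mathbb R$ and let $a\ge2$ be an integer. There is a residue class modulo $a$, whose members we call $a$-exceptional for $y$, with the following property. For every $\Delta>0$, at most $12a\Delta$ integers $b\in[1,a]$ coprime to $a$ satisfy*
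$$|b(p+y)-a(p'+y)|<\Delta\tag{7}$$
*for some integers $p,p'$ with $p$ not $a$-exceptional.*

*Proof.* By Dirichlet's approximation theorem, there are coprime integers $u,v$ with $1\le v\le2a$ and $|vy-u|\le1/(2a)$. Since $\gcd(u,v)=1$, the congruence $vp+u\equiv0\pmod a$ has at most one solution class. Take it as the exceptional class, or take any class if there is none.

Given (7) with $p$ not exceptional, consider the integer
$$k=b(vp+u)-a(vp'+u)=v\big(b(p+y)-a(p'+y)\big)+(a-b)(vy-u).$$
The first expression shows that $a\nmid k$, and the second shows that $|k|<v\Delta+1/2$. Hence $0<|k|<2v\Delta$, which leaves at most $4v\Delta$ values of $k$. As $k\equiv(b-a)u\pmod v$, each $k$ determines $b$ modulo $v$. So each $k$ allows at most $a/v+1\le3a/v$ values of $b$. ∎

*Proof of (c).* Replace $\psi(h)$ by $\min(\psi(h),1/(2h))$, which is still non-increasing. The series still diverges. Indeed, either only finitely many terms change, or $\psi(h)>1/(2h)$ for infinitely many $h$, and for each such $h$ the new terms indexed by $(h/2,h]$ sum to at least $1/4$. Then restrict to good heights, as in Step 1.

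Run Steps 2–5, discarding $(p,h)$ whenever $p$ is $a$-exceptional for some divisor $a>1$ of $h$. We now avoid two classes modulo each divisor instead of one. The bound (4) becomes $1/2+o(1)<2/3$, so (3) still holds.

Let $h=ad$ with $a>1$, and let $b\le a$ be coprime to $a$. Suppose $x\in E(ad)\cap E(bd)$, with numerators $p,p'$. Eliminating $x$ from the two inequalities (1) gives
$$|b(p+y)-a(p'+y)|<b\psi(ad)+a\psi(bd).\tag{8}$$
The right side is at most $a/(bd)$. So either $b\le a/\sqrt d$, or (7) holds with $\Delta=1/\sqrt d$. By Lemma 4,
$$B(ad,a)\le13a/\sqrt d.\tag{9}$$
For good $h$, the inner sum in (6) is therefore at most $1+13(1+\rho(h))<18$. This gives (5), and Step 5 completes the proof of Theorem 1. ∎

## 4. Complements

### 4.1. Condition (G) cannot be omitted

Take $m=2$, $n=3$, $\psi\equiv1/2$, and the blocks $\{p_1,p_2\}$ and $\{q_1,q_2,q_3\}$. The series diverges, and the conditions in both (a) and (b) hold.

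For each $h$, assign distinct primes $\ell_k$ to the points $k\in\mathbb Z^2$ with $|k|\le h^2$. By the Chinese remainder theorem, choose $y_h\in\mathbb Z^2$ with $y_h\equiv k\pmod{\ell_k}$ for all these $k$. Then no $p$ with $|p+y_h|\le h^2$ has coprime coordinates.

For fixed $x$, however, (1) forces $|p+y_h|=O(h)$. So every $x$ has only finitely many solutions.

### 4.2. Proof of Theorem 2

For the first assertion, the remaining case is $m+n=3$, with a single block containing all three coordinates. We follow the proof of (a), with one change. Discard $(p,q)$ if, for some $a\ge10$ dividing $q$, every $p_i$ is $a$-exceptional for the $i$th coordinate of $y$.

For each $a$, this condition prescribes both free coordinates modulo $a$. So the discarded proportion of $\Omega$ is at most
$$\sum_{a=10}^h\Big(\frac1a+\frac1L\Big)^2\le\frac19+o(1).$$
At least a third of $\Omega$ is $\pi$-primitive, so (3) still holds. It remains to prove (5). The terms with $a<10$ in (6) contribute $O(M)$, so we consider only $a\ge10$.

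**The case $(m,n)=(1,2)$.** We may assume from the outset that $\psi(h)\le1/(2h)$, since $\sum\min(h\psi(h),1/2)$ diverges. Then (8) and (9) hold as before. The rest of the inner sum in (6) is at most $13\sum_{a\le h}(ah)^{-1/2}\le26$, which gives (5).

**The case $(m,n)=(2,1)$.** Consider heights $h=ad$ and $h'=bd$, with $b<a$ coprime to $a$ and $E(h)\cap E(h')\neq\emptyset$. Choose $g\in\{h,h'\}$ so that $t=\psi(g)$ is the larger of $\psi(h)$ and $\psi(h')$.

If $bt\ge1$, then $a\psi(h')\ge1$ or $b\psi(h)\ge1$. In that case (2), applied in the appropriate order, bounds the overlap by $O(\mu_h\mu_{h'})$.

If $bt<1$, then (2) bounds the overlap by $4\mu_h\mu_{h'}+4\mu_g/a^2$. Also, by (8), the inequality (7) holds with $\Delta=2at$ in a coordinate where $p_i$ is not $a$-exceptional. For given $g$ and $a$, Lemma 4 therefore leaves at most $\min(1/t,\,48a^2t)$ values of $b$.

Each triple $(g,a,b)$ comes from at most two pairs $(h,h')$. So for each $g$, the terms $4\mu_g/a^2$ total at most
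$$8\mu_g\Big(\sum_{a\le1/t}48t+\sum_{a>1/t}\frac1{ta^2}\Big)=O(\mu_g).$$
Summing over $g$ gives (5), and Step 5 finishes the proof of the first assertion.

**The converse.** Suppose that every coordinate of $q$ lies in a block of size 2, and let $\psi\le1$. In a solution of height $h$, some $q_j$ equals $\pm h$, and its partner is coprime to $h$. As $x$ ranges over $I$, every coordinate of such a solution stays in an interval of length $O(h)$.

So there are $O(h^{m+n-2}\varphi(h))$ possible pairs $(p,q)$, and each satisfies (1) on a subset of $I$ of measure at most $(2\psi(h)/h)^m$. The set of $x\in I$ with a solution of height $h$ therefore has measure $O(h^{n-2}\varphi(h)\psi(h)^m)$.

Choose distinct integers $g_k$ with $\varphi(g_k)/g_k\le2^{-k}$. Put $\psi(g_k)^m=g_k^{1-n}$, and $\psi=0$ elsewhere. Then $\sum h^{n-1}\psi(h)^m$ diverges, but by the Borel–Cantelli lemma almost every $x$ has finitely many solutions. ∎
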